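\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

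\begin{document}
\title{Sharp error estimates for the poroelastic plate model\\ with sealed or open faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a layered plate of thickness $h$ that consists of a linearly elastic skeleton and of pores of size $\eps$ filled with a Stokes fluid. Bu\v zan\v ci\'c, Hern\'andez-Llanos, Vel\v ci\'c and \v Zubrini\'c proved by compactness that, for $\eps\ll h$ and sealed faces, the solutions converge to those of a Biot plate. We show that the error is of order $h+\eps/h$ for the displacement and of order $h+\sqrt{\eps/h}$ for the strain, the pressure and the viscous strain rate. The estimates hold in operator norm and are uniform in the inertia. The pores may reach the faces, and there we obtain the drained boundary condition. We extend the estimates to all viscosities between $\eps^2$ and $1$ and prove that every term in them is sharp. We also derive a plate model with memory whose error is $O(h)$ for all $\eps\le h$.
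\end{abstract}

\section{Introduction}

The passage from pore-scale fluid--structure interaction to Biot's equations is a classical problem of homogenization (see \cite{SP,CFGM}). For thin bodies, Marciniak-Czochra and Mikeli\'c \cite{MM} obtained a plate model from the three-dimensional Biot system. Gahn \cite{G} started at the pore scale, with pores of size $\eps$ comparable to the thickness $h$ and viscosity $\eps^2$, and found a plate in which the fluid flows horizontally. Bu\v zan\v ci\'c, Hern\'andez-Llanos, Vel\v ci\'c and \v Zubrini\'c \cite{BHVZ} treated layered plates with $\eps\ll h$ and viscosity $\eps^2/h^2$. Their limit couples a Kirchhoff--Love plate, with or without inertia, to diffusion of the pressure across the thickness.

The results of \cite{G,BHVZ} rest on compactness and give no rate. Both assume that the fluid stays away from the upper and lower faces, and \cite[Section 3.6.4]{BHVZ} describes the obstacles to justifying any condition there other than $\partial_3p=0$. More is known for each phase alone. For elastic plates with $\eps\sim h$ there are the operator-norm estimates of Cherednichenko and Vel\v ci\'c \cite{CV}; see also \cite{ELLL}. For flow through a rigid skeleton, the sharp rate $\sqrt\eps$ in Darcy's law is proved in \cite{S1,S2,WXZ}, and a vertical Darcy law for a thin layer with pressure conditions on the faces is derived in \cite{GR}. We know of no error estimate for the coupled plate problem.

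In this paper we determine the exact order of the error of the model of \cite{BHVZ}. We allow open pores at the faces, and we treat the viscosity $\mu\in[\eps^2,1]$ as a free parameter. Put
\begin{equation}\label{rates}
\varrho_0=h+\frac\eps h+\sqrt\mu+\frac{\eps^2}{\mu},\qquad
\varrho_1=h+\sqrt{\frac\eps h}+\sqrt\mu+\frac{\eps}{\sqrt\mu}.
\end{equation}
For the viscosity $\mu=\eps^2/h^2$ of \cite{BHVZ} these are of order $h+\eps/h$ and $h+\sqrt{\eps/h}$.

Section \ref{s:set} introduces the microscopic problem and the \emph{a priori} estimates. Section \ref{s:col} defines the plate models and compares their constitutive laws. Section \ref{s:err} contains the error estimates and Section \ref{s:opt} the lower bounds. Two auxiliary results are proved in the Appendix.

Our main result is Theorem \ref{t:main}. It bounds the error of the displacement by $C\varrho_0$, uniformly in time, and the error in the energy norm by $C\varrho_1$. Theorem \ref{t:opt} shows that both bounds are attained, whatever the relative size of the four terms. Theorem \ref{t:mem} covers all ratios $\eps/h\le1$ by means of a plate with memory.

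\subsection{Techniques and novelties}

We apply the Laplace transform in time and the Floquet--Bloch decomposition in the plane. The use of the latter for operator estimates goes back to Birman and Suslina \cite{BS}. Our splitting of each fibre into a Kirchhoff--Love part and a remainder is in the spirit of \cite{CV,CKS}. It reduces the problem to a single column of cells running through the plate.

The central step is Theorem \ref{t:col}, which homogenizes this column uniformly in the frequency. At high frequencies the Biot pressure develops boundary layers, so its $H^1$ norm is unbounded. We use instead that its total variation is bounded (Lemma \ref{l:1d}). Together with the symmetry of the problem, this gives the effective stiffness up to $O(\eps/h)$, although the fields are accurate only up to $O(\sqrt{\eps/h})$. Cut-offs combined with cellwise corrections of the divergence are familiar from \cite{S1,WXZ}. The appearance of memory when the viscosity is not small is classical in the bulk \cite{SP}.

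We assume no smoothness of the coefficients, no material symmetry, and only $L^2$ regularity of the loads in space. Compared with \cite{BHVZ}, we ask for a periodic density in each layer and for two time derivatives of the loads. The latter cannot be avoided (Remark \ref{r:time}). As in the strong convergence results of \cite{BHVZ}, the loads vanish at $t=0$.

\subsection{Notation}

Let $I=(-\frac12,\frac12)$, $\omega=(0,1)^2$ and $\Omega=\omega\times I$. Functions on $\Omega$ are $\omega$-periodic in $\hat x=(x_1,x_2)$; a dot over a function space means zero mean. Let $Y=(0,1)^3$ and $\mathcal Y=\R^3/\Z^3$, and let $\langle\cdot\rangle$ be the mean over $Y$. We write $u_*=(u_1,u_2)$, $\pi_ru=(ru_*,u_3)$ and $a\odot b=\operatorname{sym}(a\otimes b)$. The map $\iota$ pads a $2\times2$ matrix with zeros. The products $\cdot$ and $:$ are bilinear, also for complex arguments.

Unlabelled integrals are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The subscripts $s$ and $f$ restrict it to the solid and to the fluid, and
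\[
|S|_r^2=\|S\|_s^2+|r|\,\|S\|_f^2 .
\]
Throughout, $1/h$ and $h/\eps$ are integers, $\eps^2\le\mu\le1$, $0\le\eta\le1$, and
\[
\delta=\eps/h,\qquad \tau=\mu/\delta^2,\qquad h_*=h+\eps/\sqrt\mu,\qquad
z=(\hat x/h,x_3),\qquad y=(z+\tfrac12e_3)/\delta .
\]
Note that $h_*\le2$, $h_*^2\le2\varrho_0$, $\varrho_0\le\varrho_1$ and $\varrho_1^2\le4\varrho_0$. We write $e_z,e_y$ for symmetric gradients in $z,y$. Unless indicated otherwise, $\dv$ is taken in $z$.

A function is \emph{cell-periodic} if it is $\eps$-periodic in $\hat x$. It is then a function of $z$ on the column $\mathcal Z=(\R^2/\delta\Z^2)\times I$, and its integral over $\Omega$ is its mean over $\mathcal Z$. We denote by $\W$ the cell-periodic $H^1$ vector fields with zero mean. They are $1$-periodic in $z_1,z_2$, so Korn's inequality on the unit cube gives
\begin{equation}\label{korn}
\|w\|+\|\nabla_zw\|\le C\|e_z(w)\|,\qquad w\in\W .
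\end{equation}
The Laplace transform $\tilde u(\lambda)$ is taken on the line $\lambda=1+i\beta$, and we put $\nu=\mu\lambda$, $\gamma=\tau\lambda$. Thus $|\nu|=\delta^2|\gamma|$. Constants depend only on the final time $T$, the number of layers and the cell types.

We use two standard facts on a bounded connected Lipschitz set $D$. The first is Korn's inequality modulo rigid motions \cite{OSY}. The second is that $\dv$ maps $H_0^1(D;\R^3)$ onto $\dot L^2(D)$ and has a bounded right inverse \cite[Chapter I, \S2]{GiR}.

\section{Setting of the problem}\label{s:set}

\subsection{Geometry and material assumptions}

The \emph{grid planes} $x_3=-\frac12+n\delta$, $0\le n\le1/\delta$, cut the plate into rows of cells, each cell being a unit cube in the variable $y$. The rows are grouped into layers $\omega\times I_i$, where $I_i=(d_i,d_{i+1})$, $i=1,\dots,m$. The levels $-\frac12=d_1<\dots<d_{m+1}=\frac12$ are grid levels and may depend on $h$ and $\eps$.

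In layer $i$ every cell has solid part $Y_s^i\ne\emptyset$ and fluid part $Y_f^i$, which may be empty. These are disjoint connected open Lipschitz sets whose closures cover $\overline Y$. The tensor $\A^i(y)$ is measurable, symmetric, bounded and uniformly positive definite on symmetric matrices. The density $\kappa^i(y)$ is bounded above and below by positive constants. The solid $\Omega_s$ and the fluid $\Omega_f$ are the interiors of the unions of the closed solid and fluid parts. Their characteristic functions are $\chi_s,\chi_f$, and $\bar\kappa=\int\kappa$. We usually omit the index $i$.

A grid plane is \emph{closed} if almost each of its points lies on the boundary of the solid part of an adjacent cell. An $H^1$ function that vanishes on the solid has zero trace on such a plane. A grid plane is \emph{open} if there is a ball centred on it whose intersection with the plate lies in the fluid. Layer $i$ is \emph{permeable} if the plane $y_3=0$ is open in the periodic medium of type $i$, and \emph{impermeable} otherwise.

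\begin{assumption}\label{a:geo}
In the plate, and in the periodic medium of each type, the following hold.
\begin{enumerate}
\item The solid is a Lipschitz set. If two cells share a face, the boundaries of their solid parts share a subset of that face of positive area.
\item Each grid plane is open or closed.
\item Each row of an impermeable layer is bounded by at least one closed plane.
\end{enumerate}
\end{assumption}

The first condition makes explicit the connectedness behind the uniform extension operator used in \cite{BHVZ}. The second is the alternative between flow and no flow at an interface, which we also apply to the faces $x_3=\pm\frac12$. The third is automatic for a layer that has at least two rows or contains no fluid.

\subsection{The microscopic equations}

Let $S(u)=h^{-2}e_z(u)$. We look for a displacement $u^h$ and a pressure $P^h$ on $\Omega_f$ such that, with $S^h=S(u^h)$,
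\begin{equation}\label{micro}
\begin{gathered}
\eta\int\kappa\,\partial_{tt}u^h\cdot v+\int\sigma^h:S(v)=\int f\cdot\pi_{1/h}v\qquad\forall v\in H^1_\#(\Omega;\R^3),\\
\sigma^h=\chi_s\A S^h+\chi_f(2\mu\,\partial_tS^h-P^h\I),\qquad \tr S^h=0\ \text{ in }\Omega_f,\qquad\int\kappa u^h=0 .
\end{gathered}
\end{equation}
The plate is at rest for $t\le0$. For $\mu=\eps^2/h^2$ this is the rescaled problem of \cite{BHVZ}, with $f=\pi_hF^h$ and $P^h=p^h/h$. The faces are traction free, on their fluid part as well as on their solid part. We assume
\begin{equation}\label{load}
f\in W^{2,1}(0,T;L^2(\Omega;\R^3)),\qquad f(0)=0,\qquad\int f(t)=0,
\end{equation}
and we measure the load by
\[
[f]=\|\partial_tf(0)\|+\int_0^T\|\partial_{tt}f\|\,dt .
\]
We extend $f$ by zero for $t<0$ and affinely for $t>T$.

Lemma \ref{l:evo}, applied on the fields that satisfy the two constraints in \eqref{micro}, gives a unique solution $u^h$. To recover the pressure, take $g\in L^2(\Omega)$, solve $\Delta_z\varphi=g$ with $\varphi=0$ on the faces, and put $v=\nabla_z\varphi$. Fourier expansion shows that
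\begin{equation}\label{div}
\dv v=g,\qquad\|v\|+\|\nabla_zv\|\le C\|g\|,
\end{equation}
and $v$ is cell-periodic if $g$ is. Hence there is a unique Lagrange multiplier $\tilde P^h(\lambda)$. It is square integrable in $\beta$ by \eqref{stress} below.

\subsection{\emph{A priori} estimates}

Let $\Xi=2\pi\Z^2\cap[-\pi/\eps,\pi/\eps)^2$. For $\xi\in\Xi$, the \emph{fibre} $\xi$ consists of the products of $e^{i\xi\cdot\hat x}$ with cell-periodic functions. The fibres decompose $L^2(\Omega)$ orthogonally, and \eqref{micro} acts on each of them separately. We write $f=\sum f_\xi$ and $u^h=\sum u^h_\xi$. Minkowski's inequality gives $\sum[f_\xi]^2\le[f]^2$.

For $\xi\ne0$, $\xi^\circ=\xi/|\xi|$ and a complex vector $X=(X_*,X_3)$ put
\[
\K_\xi X=\bigl(|\xi|^{-1}(X_*-ix_3X_3\xi^\circ),\,|\xi|^{-2}X_3\bigr),\qquad
E_\xi X=i\xi^\circ\odot X_*+x_3X_3\,\xi^\circ\otimes\xi^\circ .
\]
Then $\|E_\xi X\|$ is comparable to $|X|$. Every $H^1$ field in the fibre $\xi\neq0$ can be written uniquely as
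\begin{equation}\label{dec}
u=e^{i\xi\cdot\hat x}(\pi_h\K_\xi X+h^2w),\quad w\in\W,\qquad\text{and then}\qquad
S(u)=e^{i\xi\cdot\hat x}\bigl(\iota E_\xi X+e_z(w)+i\theta\odot w\bigr),
\end{equation}
where $\theta=(h\xi,0)$. We call $\xi$ \emph{long} if $0<h_*|\xi|\le c_0$, and \emph{short} otherwise. In particular we count $\xi=0$ as short. The constant $c_0\le1$ is fixed in the next proof.

\begin{lemma}\label{l:korn}
Let $u$ belong to the fibre $\xi$, with $\int\kappa u=0$.
\begin{enumerate}
\item If $\xi$ is long, then $|X|\le C|S(u)|_\mu$ and $h\|w\|\le Ch_*|S(u)|_\mu$.
\item We have $\|\pi_{1/h}u\|\le Ca_\xi|S(u)|_\mu$, where $a_\xi=|\xi|^{-1}$ for long $\xi$ and $a_\xi=h_*$ for short $\xi$.
\item Every $w\in\W$ satisfies $h\|w\|\le Ch_*|e_z(w)|_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $|S(u)|_\mu=1$ and write $u=\hat u+u_f$, with $\hat u$ from Lemma \ref{l:ext}. Both terms lie in the fibre $\xi$, and
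\[
\|S(\hat u)\|\le C,\qquad\|u_f\|\le C\delta h^2\|S(u_f)\|\le Chh_* .
\]
Let $0<h|\xi|\le c_0$, and let $\hat X,\hat w$ be the components of $\hat u$ in \eqref{dec}. The fields $\iota E_\xi\hat X$ and $e_z(\hat w)$ are orthogonal, because horizontal derivatives of $\hat w$ have zero horizontal mean. By \eqref{korn},
\[
|\hat X|+\|\hat w\|\le C\|S(\hat u)\|+Cc_0\|\hat w\| .
\]
We fix $c_0$ so that the last term is absorbed. Taking means in \eqref{dec}, we see that $u_f$ contributes at most $C|\xi|\,\|u_f\|/h$ to $|X|$ and at most $C\|u_f\|$ to $h^2\|w\|$. This proves 1. It also gives $\|\pi_{1/h}u\|\le C(|\xi|^{-1}+h_*)$, which is 2 for these $\xi$.

The same splitting and \eqref{korn} prove 3. If $\xi=0$, then $u=c+h^2w$ with a constant $c$, and $\int\kappa u=0$ gives $|c|\le Ch^2\|w\|$. So 2 follows from 3.

Finally let $h|\xi|>c_0$. Each Fourier mode $e^{i\xi'\cdot\hat x}v(x_3)$ of $\hat u$ has $|h\xi'|>c_0$. Its symmetric $z$-gradient controls $h\xi'\odot v_*$, $\partial_3v_3$ and $\partial_3v_*+ih\xi'v_3$. The first quantity controls $v_*$. Integrating the third against a bump function, we control a weighted mean of $v_3$, and then the second controls $v_3$. Hence $\|\hat u\|\le Ch^2$, and 2 follows.
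\end{proof}

For fixed $\xi$ and $\lambda$, let $u,S,P,\sigma$ be the transforms of $u_\xi^h,S_\xi^h,P_\xi^h,\sigma^h_\xi$, and put
\[
\N^2=\int\chi_s\A S:\overline S+2\mu|\lambda|^2\|S\|_f^2+\eta|\lambda|^2\int\kappa|u|^2,\qquad
\Phi=|\xi|\,\N+\|\tilde f_\xi\| .
\]
We apply Lemma \ref{l:evo} to $u_\xi^h$ and to $\partial_tu^h_\xi$, and bound the load by Lemma \ref{l:korn}. This gives
\begin{equation}\label{apriori}
\sup_te^{-t}\bigl(|S_\xi^h|_\mu+|\partial_tS_\xi^h|_\mu\bigr)+\|\lambda\N\|_{L^2_\beta}\le Ca_\xi[f_\xi].
\end{equation}
Since $\|\lambda^2\tilde f_\xi\|\le[f_\xi]$, we obtain
\begin{equation}\label{Phi}
\|\lambda\Phi\|_{L^2_\beta}\le C[f_\xi]\qquad\text{for long }\xi .
\end{equation}
Testing the transformed equation with $h^2v$, where $v$ solves \eqref{div} for $g=\chi_f\overline P$, gives
\begin{equation}\label{stress}
\|P\|_f+\|\sigma\|\le C(1+h^2|\lambda|)\N+Ch\|\tilde f_\xi\| .
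\end{equation}

\section{The plate models}\label{s:col}

\subsection{Effective tensors}

Fix a layer. Given $E\in\R^{2\times2}_{\rm sym}$ and $p\in\R$, we look for $W\in H^1(\mathcal Y;\R^3)$ and $g\in\R^3$ such that
\begin{equation}\label{cell}
\begin{gathered}
S^0[E,p]=\iota E+g\odot e_3+e_y(W),\qquad\Sigma^0[E,p]=\chi_s\A S^0[E,p]-\chi_fp\,\I,\\
\langle\Sigma^0[E,p]:(r\odot e_3+e_y(\zeta))\rangle=0\qquad\forall r\in\R^3,\ \zeta\in H^1(\mathcal Y;\R^3).
\end{gathered}
\end{equation}
Korn's inequality on $Y_s$ and a comparison of traces on opposite faces give, for symmetric $G$,
\[
|G|+\inf_c\|\zeta-c\|_{H^1(Y_s)}\le C\|G+e_y(\zeta)\|_{L^2(Y_s)} .
\]
Moreover $\langle\chi_f\dv_y\zeta\rangle=-\langle\chi_s\dv_y\zeta\rangle$. Hence \eqref{cell} is solvable, and $S^0$ is unique on $Y_s$. We choose $(W,g)$ linear in $(E,p)$ and define $\C,\B,M_0$ by
\begin{equation}\label{tensors}
\langle\chi_s\A S^0[E,p]:S^0[E',p']\rangle=\C E:E'+M_0pp',\qquad
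\langle\chi_f\tr S^0[E,p]\rangle=\B:E+M_0p .
\end{equation}
The two formulas are consistent by \eqref{cell}, which also shows that the in-plane block of $\langle\Sigma^0\rangle$ is $\C E-p\B$. The tensor $\C$ is positive definite. If $Y_f\neq\emptyset$, the test $r=e_3$ shows that $M_0>0$. If $Y_f=\emptyset$, then $\B=0$ and $M_0=0$, and we set $p=0$.

In a permeable layer, let $q\in H^1(\mathcal Y;\R^3)$ be divergence free and zero on $Y_s$, and let $\varpi\in L^2(Y_f)$, such that
\begin{equation}\label{stokes}
\Theta=2e_y(q)-\varpi\I,\qquad\langle\Theta:\nabla_y\zeta\rangle=\langle\zeta_3\rangle\quad\text{for all }\zeta\in H^1(\mathcal Y;\R^3)\text{ vanishing on }Y_s .
\end{equation}
Put $K=\langle q_3\rangle=2\langle|e_y(q)|^2\rangle$. There is a divergence-free test field with $\langle\zeta_3\rangle=1$: take a vertical bump field of unit flux in a ball that opens the plane $y_3=0$, and correct its divergence inside $Y_f$. Therefore $K>0$. In impermeable layers we put $q=0$. Terms containing $K^{-1}$ or $M_0^{-1}$ are understood as zero in the layers where these are not defined.

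In the notation of \cite{BHVZ}, $K=\mathbb K_{33}$, the matrix $\B$ is the in-plane block of $|\mathcal Y_f|\I-\B^H$, and $\A^{\rm hom}$ is the form $\int_I\C E:E'\,dx_3$ on fields affine in $x_3$.

\subsection{Limit equations}

For $(\fa,\fb)\in\dot H^1_\#(\omega;\R^2)\times\dot H^2_\#(\omega)$ put
\[
\K(\fa,\fb)=(\fa-x_3\nabla\fb,\fb),\qquad\mathsf E=e_{\hat x}(\fa)-x_3\nabla^2\fb .
\]
Let $\mathcal J$ be the space of all $\phi\in H^1(I)$ that vanish on the impermeable layers and at the closed levels $d_i$. The \emph{Biot plate} has unknowns $(\fa,\fb)$ and the relative fluid displacement $j(t)\in L^2(\omega;\mathcal J)$. It starts from rest and satisfies
\begin{equation}\label{biot}
\begin{gathered}
\eta\bar\kappa\int_\omega\partial_{tt}\fb\,\fb'+\int(\C\mathsf E-p\B):\mathsf E'=\int f\cdot\K(\fa',\fb'),\\
M_0p+\B:\mathsf E+\partial_3j=0,\qquad\tau\int K^{-1}\partial_tj\,\phi=\int p\,\partial_3\phi,
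\end{gathered}
\end{equation}
for all $(\fa',\fb')$ and all $\phi\in L^2(\omega;\mathcal J)$. Lemma \ref{l:evo} gives a unique solution, with the forms $\mathsf k=\int(\C\mathsf E:\mathsf E+M_0p^2)$, $\mathsf d=\tau\int K^{-1}j^2$ and $\mathsf m=\eta\bar\kappa\int_\omega\fb^2$.

Let $J_K$ be the union of the permeable intervals $I_i$ and of the open levels between two of them. On $J_K$ the last equation in \eqref{biot} is Darcy's law $\tau\partial_tj=-K\partial_3p$, so that
\[
\tau\,\partial_t(M_0p+\B:\mathsf E)=\partial_3(K\partial_3p).
\]
An endpoint of $J_K$ is a closed level, an endpoint of an impermeable layer, or an open face. In the first two cases $j=0$, that is, $\partial_3p=0$. At an open face we obtain the \emph{drained condition} $p=0$. For $\tau=1$ and closed faces, \eqref{biot} is the model of \cite{BHVZ}: the quasi-static one if $\eta=0$ and the inertial one if $\eta=1$.

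The \emph{plate with memory} keeps the column as an internal variable. Its unknowns are $(\fa,\fb)$ and $w(t)\in L^2(\omega;\W)$, subject to the condition that $S=\iota\mathsf E+e_z(w)$ is trace free in the fluid part of $\mathcal Z$. It starts from rest and satisfies
\begin{equation}\label{mem}
\eta\bar\kappa\int_\omega\partial_{tt}\fb\,\fb'+\int_\omega\fint_{\mathcal Z}(\chi_s\A S+2\mu\chi_f\partial_tS):S'=\int f\cdot\K(\fa',\fb')
\end{equation}
for all triples $(\fa',\fb',w')$ of the same kind. Lemma \ref{l:evo} applies again.

\subsection{Analysis of the limit equations}

After the Laplace transform, the internal variables can be eliminated. In the rest of this section, $E$ and $E'$ are affine functions of $x_3$ with values in the complex symmetric $2\times2$ matrices.

For the Biot plate, let $j=j_E\in\mathcal J$ and $p=p_E$ solve
\begin{equation}\label{1d}
p=p_u-M_0^{-1}\partial_3j,\qquad p_u=-M_0^{-1}\B:E,\qquad\gamma\int K^{-1}j\phi=\int p\,\partial_3\phi\quad\forall\phi\in\mathcal J .
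\end{equation}
The resulting stiffness is
\begin{equation}\label{D0}
\D^0(E,E')=\int(\C E-p_E\B):E'=\int\bigl(\C E:E'+M_0p_Ep_{E'}+\gamma K^{-1}j_Ej_{E'}\bigr).
\end{equation}
For the plate with memory, put $\mathsf a(S,S')=\int(\chi_s\A S+2\nu\chi_fS):S'$. Since $\re\nu>0$, we have $|\mathsf a(S,\overline S)|\ge c|S|_\nu^2$. By the Lax--Milgram lemma and \eqref{div}, there are unique $w_E\in\W$ and cell-periodic $P_E$ such that
\begin{equation}\label{column}
\begin{gathered}
S_E=\iota E+e_z(w_E),\qquad\chi_f\tr S_E=0,\qquad\sigma_E=\chi_s\A S_E+\chi_f(2\nu S_E-P_E\I),\\
\int\sigma_E:e_z(v)=0\quad\forall v\in\W .
\end{gathered}
\end{equation}
Moreover $\|\sigma_E\|\le C(\|S_E\|_s+|\nu|\,\|S_E\|_f)$. The stiffness is
\begin{equation}\label{Dd}
\D^\delta(E,E')=\int\sigma_E:\iota E'=\mathsf a(S_E,S_{E'}).
\end{equation}

\begin{lemma}\label{l:1d}
If $\|E\|\le1$, the solution of \eqref{1d} satisfies
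\[
\|p\|_{L^\infty}+\sum_i\|\partial_3p\|_{L^1(I_i)}+(1+|\gamma|^{1/2})\|j\|_{L^\infty}+|\gamma|^{1/2}\|\partial_3j\|_{L^1}+|\gamma|\,\|j\|_{L^1}\le C .
\]
\end{lemma}

\begin{proof}
Put $r=\min\{1,|\gamma|^{-1/2}\}$ and $Q=\|\partial_3j\|^2+|\gamma|\,\|j\|^2$. Test \eqref{1d} with $\bar j$. Since $p_u$ is affine on each layer,
\[
Q\le C\Bigl|\int p_u\,\partial_3\bar j\Bigr|\le C\min\{\|\partial_3j\|,\|j\|_{L^\infty}\}.
\]
For $|\gamma|\ge1$ we have $\|j\|_{L^\infty}^2\le\|j\|^2+2\|j\|\,\|\partial_3j\|\le2rQ$. Thus, for all $\gamma$, we get $Q\le Cr$ and $|\gamma|^{1/2}\|j\|_{L^\infty}\le C$. Either $j$ vanishes somewhere, or $\mathcal J=H^1(I)$ and $\int K^{-1}j=0$. In both cases $\|j\|_{L^\infty}\le C$.

Outside $J_K$ we have $p=p_u$. On a component $J$ of $J_K$ we have $\partial_3p=-\gamma j/K$, and hence
\[
\|\partial_3p\|^2_{L^2(J)}\le C/r,\qquad\|p-p_u\|^2\le Cr .
\]
So on every subinterval of length at most $r$ the oscillation of $p$ is bounded, and every subinterval of length $r$ contains a point where $|p|\le C$. This bounds $p$ if $|J|\ge r$. If $|J|<r$, then either $p=0$ at an endpoint, or $j$ vanishes at both endpoints and $\int_JM_0(p-p_u)=0$. Again $p$ is bounded.

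On a permeable layer $I_i$, the bounded function $\psi=p-p_u=-\partial_3j/M_0$ solves $\partial_{33}\psi=k^2\psi$. Here $k^2=\gamma M_0/K$ and $\re k\ge|k|/\sqrt2$. If $|k|\,|I_i|\ge1$, then
\[
\psi=c_-e^{-k(x_3-d_i)}+c_+e^{-k(d_{i+1}-x_3)},\qquad|c_\pm|\le C,
\]
and therefore $\|\partial_3\psi\|_{L^1(I_i)}+|k|\,\|\psi\|_{L^1(I_i)}\le C$. If $|k|\,|I_i|\le1$, the same bound follows from $|\psi|\le C$ and $|\partial_3p|\le C|\gamma|^{1/2}$. Since $|\gamma j|=K|\partial_3p|$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:D}
Each of the forms $\D=\D^0,\D^\delta$ is symmetric, and replacing $\lambda$ by $\bar\lambda$ conjugates its coefficients. Moreover
\begin{gather*}
c\|E\|^2\le\re\D(E,\overline E)\le\re\bigl(\bar\lambda\,\D(E,\overline E)\bigr),\qquad|\D(E,\overline E)|\le C(1+|\nu|)\|E\|^2,\\
|\D(E,E')|^2\le2\,|\D(E,\overline E)|\,|\D(E',\overline{E'})| .
\end{gather*}
\end{lemma}

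\begin{proof}
Testing \eqref{1d} and \eqref{column} with the conjugate solutions gives $\D(E,\overline E)=\mathsf k+\lambda\mathsf d$, where
\[
(\mathsf k,\mathsf d)=\Bigl(\int\C E:\overline E+M_0|p_E|^2,\ \tau\int K^{-1}|j_E|^2\Bigr)\quad\text{or}\quad
\Bigl(\int\chi_s\A S_E:\overline{S_E},\ 2\mu\|S_E\|_f^2\Bigr).
\]
Thus $\re\D(E,\overline E)=\mathsf k+\mathsf d$ and $\re(\bar\lambda\D(E,\overline E))=\mathsf k+|\lambda|^2\mathsf d$. Symmetry and the last inequality follow from \eqref{D0}, \eqref{Dd} and $\mathsf k+|\lambda|\mathsf d\le\sqrt2\,|\mathsf k+\lambda\mathsf d|$. The upper bound follows from Lemma \ref{l:1d} for $\D^0$. For $\D^\delta$ it follows by comparison with the admissible strain $\iota E-(\tr E)e_3\otimes e_3$.

It remains to prove $\|E\|\le C\|\iota E+e_z(w)\|_s$ for $w\in\W$. Write $E=A-x_3B$ and $V=((A-z_3B)\hat z,\frac12B\hat z\cdot\hat z)$. Then $e_z(V)=\iota E$, and horizontal translates of $V$ differ from $V$ by rigid motions. By Lemma \ref{l:ext}, the field $w^\sharp=\widehat{V+w}-V$ is cell-periodic and
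\[
\|E\|^2+\|e_z(w^\sharp)\|^2=\|\iota E+e_z(w^\sharp)\|^2\le C\|\iota E+e_z(w)\|_s^2 .\qedhere
\]
\end{proof}

\subsection{Homogenization of the column}

\begin{theorem}\label{t:col}
Let $|\nu|\le1$ and $\|E\|,\|E'\|\le1$, and put $\vartheta=(\delta+|\nu|)^{1/2}$. Let $j,p$ solve \eqref{1d}, and put $S^0=S^0[E(x_3),p(x_3)](y)$ and $S^1=\delta^{-1}K^{-1}j(x_3)\,e_y(q)(y)$. Then
\begin{gather}
\|S_E-S^0\|_s+\|P_E-p\|_f+|\nu|^{1/2}\|S_E-S^1\|_f\le C\vartheta,\label{c1}\\
h\|w_E\|\le C(h+h_*\vartheta),\label{c2}\\
|\D^\delta(E,E')-\D^0(E,E')|\le C\vartheta^2 .\label{c3}
\end{gather}
\end{theorem}

\begin{proof}
Let $R_n\subset I$ be the interval occupied by the $n$th row, and let $\|\cdot\|_n$ be the root mean square over that row. Thus $\|\cdot\|^2=\delta\sum_n\|\cdot\|_n^2$. Put $r_n=1$ if an endpoint of $R_n$ is one of the $d_i$, and
\[
r_n=\delta+\osc_{R_n}p+|\gamma|^{1/2}\osc_{R_n}j
\]
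otherwise. Lemma \ref{l:1d} gives
\begin{equation}\label{rn}
\sum_nr_n+\sum_nr_n^2\le C .
\end{equation}
Let $(c_a)=(E_{11},E_{12},E_{22},p)$. In each layer the solution of \eqref{cell} has the form $W=\sum c_aW_a(y)$, $g=\sum c_ag_a$ and $\Sigma^0=\sum c_a\Sigma_a(y)$.

For a function $c(x_3)$, let $c^\flat$ be the continuous function that is affine on each $R_n$, vanishes at all $d_i$, and equals $c$ at the other grid levels. On $R_n$ we have
\begin{equation}\label{flat}
|c_a^\flat-c_a|+\delta|\partial_3c_a^\flat|+|\gamma|^{1/2}\bigl(|j^\flat-j|+\delta|\partial_3j^\flat|\bigr)\le Cr_n .
\end{equation}

\emph{Step 1. An admissible strain.} For each open level $d_i$ choose a smooth horizontally periodic function $\psi_i(y)$ with horizontal mean $1$ on that plane. We take it supported in the fluid and in the adjacent rows. Put
\[
w_1=\int_0^{x_3}g+\delta\sum_ac_a^\flat W_a(y),\qquad w_2=K^{-1}j^\flat q(y)+\sum_ij(d_i)\psi_i(y)e_3 .
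\]
These are cell-periodic $H^1$ fields, $w_2$ vanishes on the solid, and $\|w_1\|+\|w_2\|\le C$. By \eqref{flat} and $|\nu|^{1/2}=\delta|\gamma|^{1/2}$,
\begin{equation}\label{w12}
\|\iota E+e_z(w_1)-S^0\|_n+|\nu|^{1/2}\|e_z(w_2)-S^1\|_n\le Cr_n .
\end{equation}
The horizontal mean of $q_3$ equals $K$ at every height. Hence on each grid plane the horizontal mean of $w_2\cdot e_3$ equals $j$. By \eqref{1d} and \eqref{tensors}, the mean of $\dv w_2$ over the $n$th row is
\[
\fint_{R_n}\partial_3j\,dx_3=-\fint_{R_n}\langle\chi_f\tr S^0[E(x_3),p(x_3)]\rangle\,dx_3 .
\]
Consequently the defect $D=\chi_f\tr(\iota E+e_z(w_1+w_2))$ has mean $D_n=O(r_n)$ over that row. Since $\tr S^1=0$, we also have $|\nu|^{1/2}\|D\|_n\le C(r_n+|\nu|^{1/2})$.

Let $w_3=\phi(x_3)e_3$, where $\partial_3\phi=-D_n/|Y_f|$ on $R_n$, and $\partial_3\phi=0$ in rows without fluid. Then $D+\chi_f\partial_3\phi$ has zero mean over the fluid part of each cell. So it equals $-\dv w_4$, where $w_4$ is cell-periodic, belongs to $H^1_0$ of each such part, and satisfies $\|\nabla_zw_4\|_n\le C\|D\|_n$. The strain $S^\sharp=\iota E+e_z(w_1+\dots+w_4)$ is trace free in the fluid, and
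\begin{equation}\label{sharp}
\|\chi_s(S^\sharp-S^0)\|_n\le Cr_n,\qquad|\nu|^{1/2}\|\chi_fS^\sharp-S^1\|_n\le C(r_n+|\nu|^{1/2}),\qquad|e_z(w_3+w_4)|_\nu\le C\vartheta .
\end{equation}

\emph{Step 2. Equilibrium of $\Sigma^0$.} We claim that
\begin{equation}\label{equil}
\Bigl|\int\Sigma^0:e_z(v)\Bigr|\le C\sqrt\delta\,\|e_z(v)\|\qquad\forall v\in\W .
\end{equation}
By \eqref{cell}, each $\Sigma_a$ is divergence free, and $\Sigma_ae_3$ has zero horizontal mean at almost every height. We may therefore replace $v$ by its deviation $v^\circ$ from its horizontal mean, which satisfies $\|v^\circ\|_n\le C\delta\|\nabla_zv\|_n$. As $c_a^\flat$ vanishes at the ends of each layer, $\int\Sigma_a:\nabla_z(c_a^\flat v^\circ)=0$. Thus
\[
\Bigl|\int\Sigma^0:\nabla_zv^\circ\Bigr|=\Bigl|\sum_a\int(c_a-c_a^\flat)\Sigma_a:\nabla_zv^\circ-\partial_3c_a^\flat\,\Sigma_ae_3\cdot v^\circ\Bigr|\le C\delta\sum_nr_n\|\nabla_zv\|_n .
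\]
Now \eqref{rn} and \eqref{korn} give \eqref{equil}.

\emph{Step 3. The residual.} Let $v\in\W$ be divergence free in the fluid, with $|e_z(v)|_\nu=1$. We write $\approx$ for equality up to $C\vartheta$ and show that $\mathsf a(S^\sharp,e_z(v))\approx0$. Split $v=\hat v+v_f$ by Lemma \ref{l:ext}. Then $\dv v_f=-\chi_f\dv\hat v$ and
\begin{equation}\label{vf}
\|e_z(\hat v)\|+\|\dv v_f\|+|\nu|^{1/2}\|e_z(v_f)\|+|\gamma|^{1/2}\|v_f\|\le C .
\end{equation}
Let $\phi(x_3)$ now be the horizontal mean of $v_f\cdot e_3$. It vanishes on closed planes, and $\|\partial_3\phi\|\le\|\dv v_f\|\le C$. By the third part of Assumption \ref{a:geo}, $|\phi|\le C\sqrt\delta$ on the closure of each impermeable layer. Hence $|p\phi|\le C\sqrt\delta$ at each of the three kinds of endpoint of $J_K$. Using \eqref{sharp} and \eqref{equil}, and integrating by parts on $J_K$ and on the impermeable layers, we obtain
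\begin{align*}
\int\chi_s\A S^\sharp:e_z(v)&\approx\int\Sigma^0:e_z(\hat v)+\int\chi_fp\dv\hat v\approx-\int_Ip\,\partial_3\phi\\
&\approx\int_{J_K}\partial_3p\,\phi=-\gamma\int K^{-1}j\,v_f\cdot e_3 .
\end{align*}
In the fluid we test \eqref{stokes} with $j^\flat v_f$, layer by layer:
\begin{align*}
2\nu\int\chi_fS^\sharp:e_z(v)&\approx2\gamma\delta\int K^{-1}j\,e_y(q):e_z(v)\approx\gamma\delta\int K^{-1}j^\flat\,\Theta:e_z(v_f)\\
&=\gamma\int K^{-1}\bigl(j^\flat e_3-\delta\,\partial_3j^\flat\,\Theta e_3\bigr)\cdot v_f\approx\gamma\int K^{-1}j\,v_f\cdot e_3 .
\end{align*}
In the second step, the terms with $e_z(\hat v)$ and $\varpi\dv v_f$ are bounded by $C|\gamma|\delta\|j\|_{L^\infty}\le C|\nu|^{1/2}$. Each replacement of $j$ by $j^\flat$, and the term with $\partial_3j^\flat$, costs $C\sqrt\delta$ by \eqref{rn}, \eqref{flat} and \eqref{vf}. The solid and fluid contributions cancel, as claimed.

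The conjugate of $S^\sharp-S_E$ is a multiple of such a field $e_z(v)$, and $\mathsf a(S_E,e_z(v))=0$. Therefore
\begin{equation}\label{close}
|S^\sharp-S_E|_\nu\le C\vartheta .
\end{equation}
With \eqref{sharp}, this bounds the first and third terms of \eqref{c1}. For arbitrary $v\in\W$,
\[
\int\chi_f(P_E-p)\dv v=\int\bigl(\chi_s\A(S_E-S^0)+2\nu\chi_fS_E+\Sigma^0\bigr):e_z(v).
\]
Here $|\nu|\,\|S_E\|_f\le C|\nu|^{1/2}$ by Lemma \ref{l:D}. So \eqref{equil} and \eqref{div} bound the second term of \eqref{c1}. Finally $|e_z(w_E-w_1-w_2)|_\nu\le C\vartheta$, and part 3 of Lemma \ref{l:korn} gives \eqref{c2}.

\emph{Step 4. The stiffness.} Mark by a prime the objects built from $E'$, and replace $r_n$ by $r_n+r_n'$. By symmetry, \eqref{column} and \eqref{close},
\[
\mathsf a(S^\sharp,S'^\sharp)-\D^\delta(E,E')=\mathsf a(S^\sharp-S_E,S'^\sharp-S_{E'})=O(\vartheta^2).
\]
We evaluate $\mathsf a(S^\sharp,S'^\sharp)$ row by row, using \eqref{sharp}, \eqref{tensors} and $2\langle|e_y(q)|^2\rangle=K$. Freezing $c_a$ and $|\gamma|^{1/2}j$ on $R_n$ costs $O(r_n)$. The mean of the integrand over the $n$th row is therefore
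\[
\fint_{R_n}\bigl(\C E:E'+M_0pp'+\gamma K^{-1}jj'\bigr)+O\Bigl(r_n+|\nu|+\delta|\gamma|\fint_{R_n}(|j|+|j'|)\Bigr).
\]
Multiply by $\delta$ and sum over $n$. The main terms add up to $\D^0(E,E')$. By \eqref{rn} and the bound on $|\gamma|\,\|j\|_{L^1}$ in Lemma \ref{l:1d}, the errors add up to $O(\delta+|\nu|)$.
\end{proof}

\section{Error estimates}\label{s:err}

Let $\mathcal P$ be the projection onto the Fourier modes in $\hat x$ with $|\xi_1|,|\xi_2|<\pi/\eps$. This is the smoothing operator customary in operator estimates; it is needed because the cell solutions need not be bounded. Define
\begin{gather*}
\E_0=\sup_{0\le t\le T}\|\pi_{1/h}u^h-\K(\fa,\fb)\|,\\
\E_s=\bigl\|S^h-S^0[\mathcal P\mathsf E,\mathcal Pp](y)\bigr\|_{L^2((0,T)\times\Omega_s)},\qquad
\E_p=\|P^h-\mathcal Pp\|_{L^2((0,T)\times\Omega_f)},\\
\E_f=\bigl\|\sqrt\mu\,\partial_tS^h+\tau^{-1/2}\,\partial_3\mathcal Pp\;e_y(q)(y)\bigr\|_{L^2((0,T)\times\Omega_f)},\qquad\E_1=\E_s+\E_p+\E_f .
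\end{gather*}

\begin{theorem}\label{t:main}
Let Assumption \ref{a:geo} and \eqref{load} hold, and let $\eps\le h\le1$, $\eps^2\le\mu\le1$ and $0\le\eta\le1$. The solutions of \eqref{micro} and \eqref{biot} satisfy
\[
\E_0\le C\varrho_0[f],\qquad\E_1\le C\varrho_1[f],
\]
where $C$ does not depend on $h,\eps,\mu,\eta,f$ or the levels $d_i$. In particular, for $\mu=\eps^2/h^2$,
\[
\E_0\le C\Bigl(h+\frac\eps h\Bigr)[f],\qquad\E_1\le C\Bigl(h+\sqrt{\frac\eps h}\Bigr)[f].
\]
If the inertial term is omitted from \eqref{biot}, the estimates hold with $\sqrt\eta$ added to $\varrho_0$ and $\varrho_1$.
\end{theorem}

\begin{theorem}\label{t:mem}
Under the same hypotheses, the solutions of \eqref{micro} and \eqref{mem} satisfy $\E_0\le Ch_*[f]$. For $\mu=\eps^2/h^2$ this is $\E_0\le Ch[f]$, uniformly in $\eps/h\le1$.
\end{theorem}

We prove both theorems together and distinguish three cases:
\begin{itemize}
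\item[(B)] the Biot plate, with $\D=\D^0$ and $\varrho=\varrho_0$;
\item[(Q)] the Biot plate without inertia, with $\D=\D^0$ and $\varrho=\varrho_0+\sqrt\eta$;
\item[(M)] the plate with memory, with $\D=\D^\delta$ and $\varrho=h_*$.
\end{itemize}
We call $\lambda$ \emph{low} if $|\lambda|\le c_1/\varrho$, where $c_1\le1$ is fixed in Lemma \ref{l:inertia}. For low $\lambda$ we have $h|\lambda|\le c_1$. In cases (B) and (Q) we also have $\sqrt\mu|\lambda|\le1$ and $|\nu|\le\sqrt\mu\le1$.

\subsection{The plate equations in Fourier variables}

Fix $\xi\ne0$ and put $\alpha=(\eta\bar\kappa)^{1/2}|\xi|^{-2}$. Define $3\times3$ matrices and a vector $\ell$ by
\begin{gather*}
L_0X\cdot\overline{X'}=\D(E_\xi X,\overline{E_\xi X'}),\qquad L_1=L_0+\lambda^2\alpha^2e_3\otimes e_3,\qquad L_2=L_1+\lambda^2\mathsf M,\\
\mathsf MX\cdot\overline{X'}=\eta h^2\int\kappa\,(\K_\xi X)_*\cdot\overline{(\K_\xi X')_*},\qquad
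\ell\cdot\overline{X'}=\int\tilde f\cdot\overline{e^{i\xi\cdot\hat x}\K_\xi X'} .
\end{gather*}
Thus $L_2$ contains the whole inertia of a Kirchhoff--Love displacement, and $0\le\mathsf M\le Ch^2|\xi|^2\alpha^2$. The transformed Fourier coefficient of $\K(\fa,\fb)$ is $\K_\xi X^0$, where $X^0=L_1^{-1}\ell$ in cases (B) and (M), and $X^0=L_0^{-1}\ell$ in case (Q).

Put $\|X\|_{(k)}^2=\re(\bar\lambda L_kX\cdot\overline X)$ for $k=0,1,2$. This is the quantity $\N_\lambda^2$ of Lemma \ref{l:evo}, evaluated on $X$ together with its internal variable. The three norms increase with $k$. By Lemma \ref{l:D},
\begin{equation}\label{norms}
|X|\le C\|X\|_{(0)},\qquad\alpha|\lambda|\,|X_3|\le\|X\|_{(1)},\qquad\sqrt\eta\,|\lambda|\,\|\pi_h\K_\xi X\|\le C\|X\|_{(2)} .
\end{equation}
Also $L_k(\lambda)^*=L_k(\bar\lambda)$, so the norms are the same at $\lambda$ and $\bar\lambda$. Define
\[
\Gamma(\lambda)=|\lambda|^{-1}\max_k\max_{|G|=1}\bigl(\|L_k^{-1}G\|_{(k)}+\|(L_k^*)^{-1}G\|_{(k)}\bigr).
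\]
The first inequality in \eqref{norms} shows that $\Gamma$ is bounded. A constant load $G$ switched on at $t=0$ has transform $G/\lambda$. Lemma \ref{l:evo}, applied with $G=e_1,e_2,e_3$, therefore gives
\begin{equation}\label{Gamma}
\|\Gamma\|_{L^\infty_\beta}+\|\Gamma\|_{L^2_\beta}\le C .
\end{equation}
Let $f^\xi$ be the Fourier component of $f$ with wave vector $\xi$; note that $[f^\xi]\le[f_\xi]$ for $\xi\in\Xi$. Let $X^0(t)$ denote the inverse Laplace transform of $X^0$. The same lemma gives
\begin{equation}\label{plateapriori}
\sup_te^{-t}\bigl(|X^0(t)|+|\partial_tX^0(t)|\bigr)+\bigl\|\lambda\|X^0\|_{(0)}\bigr\|_{L^2_\beta}+\sup_\beta|\lambda^2\ell|\le C|\xi|^{-1}[f^\xi].
\end{equation}

\begin{lemma}\label{l:inertia}
If $c_1$ is small enough and $\xi$ is long, then $\Delta_1=L_2^{-1}\ell-X^0$ satisfies
\[
\int_{\lambda\text{ low}}|\Delta_1|\,d\beta\le C\varrho|\xi|\,[f_\xi].
\]
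In cases (B) and (Q), moreover, $\|\Delta_1\|_{(0)}\le C\varrho\,\Gamma[f_\xi]$ for low $\lambda$.
\end{lemma}

\begin{proof}
In case (Q) we may assume $\eta>0$. For low $\lambda$ we have $|L_2-L_0|\le C\eta|\lambda|^2\le Cc_1^2$ and $\re L_0\ge c$. So $L_0^{-1}$ and $L_2^{-1}$ are bounded if $c_1$ is small. Hence $\Delta_1=L_2^{-1}G$ with $|G|\le C\eta[f_\xi]$. Both claims follow from $|\lambda|\le\eta^{-1/2}$.

In cases (B) and (M) put $b=(1+|\nu|)^{1/2}$. Let $L_kX=G$ with $k\in\{1,2\}$, and test this equation with $(X_*,0)$. Lemma \ref{l:D} and $|\lambda^2\mathsf M|\le Cc_1^2$ give
\[
|X_*|\le C\bigl(b|X_3|+|G|+c_1^2|X|\bigr).
\]
For small $c_1$ we absorb the last term. By \eqref{norms}, $\alpha|X_3|\le\Gamma|G|$. Therefore
\[
\alpha|L_k^{-1}|\le C(b\Gamma+\alpha),\qquad k=1,2 .
\]
Now $\Delta_1=-L_2^{-1}\mathsf ML_1^{-1}\lambda^2\ell$ and $|\xi|^2\alpha\le C$, so \eqref{plateapriori} gives
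\[
|\Delta_1|\le Ch^2|\xi|(b^2\Gamma^2+1)[f_\xi],\qquad\|\Delta_1\|_{(2)}\le C|\lambda|\Gamma h^2b\,[f_\xi].
\]
For low $\lambda$ we have $|\lambda|\le1/h$ and $b^2\le2/h$, and in case (B) even $b^2\le2$. The claims follow from \eqref{Gamma}.
\end{proof}

\subsection{Consistency}

Let $\xi$ be long and $\lambda$ low. Let $X^h$ and $w$ be the components in \eqref{dec} of the transformed microscopic solution, and put $E=E_\xi X^h$. We drop the common factor $e^{i\xi\cdot\hat x}$. Lemma \ref{l:korn} and \eqref{stress} give
\begin{equation}\label{basic}
|X^h|\le C\N,\qquad h\|w\|\le Ch_*\N,\qquad|\xi|\,\|\sigma\|\le C\Phi .
\end{equation}

\begin{proposition}\label{p:cons}
In all three cases,
\begin{equation}\label{cons}
h\|w\|\le C\varrho\,\Phi,\qquad|(L_2X^h-\ell)\cdot\overline{X'}|\le C(\varrho+h_*^2|\xi|)\,\Phi\,\|X'\|_{(2)}\quad\forall X' .
\end{equation}
In cases (B) and (Q), moreover,
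\begin{equation}\label{near}
|S-S_E|_\nu+\|P-P_E\|_f\le Ch_*\Phi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Proof of \eqref{near}.} The difference $R=S-S_E=e_z(w-w_E)+i\theta\odot w$ is trace free in the fluid. Test the transformed equation \eqref{micro} with $h^2e^{i\xi\cdot\hat x}v$, $v\in\W$, and subtract \eqref{column}:
\[
\Bigl|\int(\sigma-\sigma_E):e_z(\bar v)\Bigr|\le C\bigl(|\theta|\,\|\sigma\|+h\|\tilde f_\xi\|+\eta h^2|\lambda|^2\|u\|\bigr)\|v\|\le Ch\Phi\|v\| .
\]
Since $|\nu|\le1$, \eqref{div} yields $\|P-P_E\|_f+\|\sigma-\sigma_E\|\le C(|R|_\nu+h\Phi)$. By \eqref{basic} and part 3 of Lemma \ref{l:korn},
\[
|\theta|\,\|w\|\le Ch_*\Phi,\qquad h\|w-w_E\|\le Ch_*(|R|_\nu+h_*\Phi).
\]
Taking $v=w-w_E$ we find
\[
c|R|_\nu^2\le\Bigl|\int(\sigma-\sigma_E):\overline R\Bigr|\le Ch_*\Phi\,(|R|_\nu+h_*\Phi).
\]
This proves \eqref{near}, and also $h\|w-w_E\|\le Ch_*^2\Phi$. Since $h_*\vartheta\le h_*^2+\delta+|\nu|\le C\varrho_0$, estimate \eqref{c2} gives
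\begin{equation}\label{wB}
h\|w\|\le C(\varrho_0\N+h_*^2\Phi)\qquad\text{in cases (B) and (Q)}.
\end{equation}
The first estimate in \eqref{cons} follows from \eqref{wB}, or from \eqref{basic} in case (M).

\emph{Step 2. Reciprocity.} Let $w',S',\sigma'$ be the solution of \eqref{column} for the strain $E'=\overline{E_\xi X'}$. Both $S$ and $S'$ are trace free in the fluid, so
\[
\int\sigma:S'=\mathsf a(S,S')=\int\sigma':S=\D^\delta(E,E')+i\int\sigma':(\theta\odot w).
\]
Test the transformed equation \eqref{micro} with $e^{i\xi\cdot\hat x}(\pi_h\K_\xi X'+h^2\overline{w'})$. Let $L_2^\delta$ be the matrix $L_2$ built from $\D^\delta$. We obtain
\begin{align*}
(L_2^\delta X^h-\ell)\cdot\overline{X'}={}&i\int\sigma:(\theta\odot w')-i\int\sigma':(\theta\odot w)+h^2\int\tilde f_\xi\cdot\pi_{1/h}w'\\
&-\eta\lambda^2h^2\int\kappa\bigl(u\cdot w'+w\cdot\overline{\pi_h\K_\xi X'}\bigr).
\end{align*}
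By \eqref{basic}, \eqref{norms} and $h|\lambda|\le1$, the right-hand side is bounded by
\[
C\Phi\,h\|w'\|+C|\xi|\,h\|w\|\bigl(\|\sigma'\|+\|X'\|_{(2)}\bigr).
\]
In case (M) we have $\|S'\|_s+\sqrt\mu|\lambda|\,\|S'\|_f\le C\|X'\|_{(0)}$. Hence $\|\sigma'\|\le C\|X'\|_{(0)}$ and, by Lemma \ref{l:korn}, $h\|w'\|\le Ch_*\|X'\|_{(0)}$. Together with \eqref{basic} this proves \eqref{cons}.

In cases (B) and (Q), Lemma \ref{l:D} gives $\|\sigma'\|\le C|X'|$. Theorem \ref{t:col} gives $h\|w'\|\le C\varrho_0|X'|$ and $|L_2^\delta-L_2|\le C\varrho_0$. Together with \eqref{wB} this proves \eqref{cons}.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:mem}}

For long $\xi$ and low $\lambda$ write $X^h-X^0=\Delta_1+\Delta_2$, where $\Delta_2=X^h-L_2^{-1}\ell$. Taking $X'=\Delta_2$ and $X'=(L_2^*)^{-1}\Delta_2$ in \eqref{cons} gives
\begin{equation}\label{Delta2}
\|\Delta_2\|_{(2)}\le C(\varrho+h_*)|\lambda|\Phi,\qquad|\Delta_2|\le C\varrho|\xi|\,|\lambda|\Phi\,\Gamma .
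\end{equation}

\emph{The displacement.} Let $V$ be a Lipschitz function of time with values in $L^2(\Omega)$, vanishing for $t<0$. Convolve $e^{-t}V$ with a mollifier of width $\varrho$ whose Fourier transform is supported in $|\beta|\le c_1/(2\varrho)$. This gives
\begin{equation}\label{split}
\sup_te^{-t}\|V\|\le C\varrho\sup_te^{-t}(\|V\|+\|\partial_tV\|)+C\int_{\lambda\text{ low}}\|\tilde V\|\,d\beta .
\end{equation}
For $\varrho>c_1/2$ the inequality is trivial.

For long $\xi$, apply \eqref{split} to the difference $V$ of $\pi_{1/h}u_\xi^h$ and the mode $\xi$ of $\K(\fa,\fb)$. The first term on the right is at most $C\varrho[f_\xi]$, by Lemma \ref{l:korn}, \eqref{apriori} and \eqref{plateapriori}. In the second term,
\[
\|\tilde V\|\le C|\xi|^{-1}(|\Delta_1|+|\Delta_2|)+h\|w\|\le C|\xi|^{-1}|\Delta_1|+C\varrho\,|\lambda|\Phi\,(\Gamma+|\lambda|^{-1}).
\]
Its integral is at most $C\varrho[f_\xi]$, by Lemma \ref{l:inertia}, the Cauchy--Schwarz inequality, \eqref{Phi} and \eqref{Gamma}.

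For short $\xi\in\Xi$, Lemma \ref{l:korn} and \eqref{apriori} give $e^{-t}\|\pi_{1/h}u_\xi^h\|\le Ch_*^2[f_\xi]$. The plate solution has no zero mode, and by \eqref{plateapriori} each of its other short modes is bounded by $Ce^th_*^2[f^\xi]$. Since $h_*^2\le2\varrho$, summing squares proves $\E_0\le C\varrho[f]$ in all three cases.

\emph{The energy norm.} We are in case (B) or (Q). For a strain $E$, and with the notation of Theorem \ref{t:col}, put
\[
\mathfrak F^h=\bigl(\chi_sS,\ \chi_fP,\ \sqrt\mu\lambda\chi_fS\bigr),\qquad\mathfrak F^0(E)=\bigl(\chi_sS^0,\ \chi_fp_E,\ \sqrt\mu\lambda S^1\bigr).
\]
By Darcy's law, $\sqrt\mu\lambda S^1=-\tau^{-1/2}\partial_3p_E\,e_y(q)$. By Plancherel's theorem it thus suffices to bound $\mathfrak F^h-\mathfrak F^0(E_\xi X^0)$ in $L^2_\beta$ in each fibre. The second term is absent for the modes removed by $\mathcal P$, and these are short.

Lemma \ref{l:1d} and \eqref{1d} bound $p_E$ and $\partial_3j_E$ by $C\|E\|$ in $L^\infty$. Hence, row by row, $\delta\|S^1\|\le C(\|j_E\|+\delta\|E\|)$. Since $\tau|\lambda|^2\|j_E\|^2\le C\|X\|_{(0)}^2$ for $E=E_\xi X$, we obtain, for all $\lambda$,
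\begin{equation}\label{F}
\|\mathfrak F^0(E_\xi X)\|\le C(1+\sqrt\mu|\lambda|)\|X\|_{(0)},\qquad\|\mathfrak F^h\|\le C(1+h^2|\lambda|)\N+Ch\|\tilde f_\xi\| .
\end{equation}
The second bound comes from \eqref{stress}.

If $\xi$ is short, \eqref{F}, \eqref{apriori} and \eqref{plateapriori} bound both fields by $Ch_*[f_\xi]$ in $L_\beta^2$. If $\xi$ is long and $\lambda$ is not low, then $1\le C\varrho|\lambda|$, and the same estimates give the bound $C\varrho[f_\xi]$. If $\xi$ is long and $\lambda$ is low, \eqref{near} and \eqref{c1} give
\[
\|\mathfrak F^h-\mathfrak F^0(E_\xi X^h)\|\le C|\lambda|^{1/2}(h_*\Phi+\vartheta\N)\le C\varrho_1|\lambda|\Phi .
\]
In the same range, \eqref{F}, \eqref{Delta2} and Lemma \ref{l:inertia} give
\[
\|\mathfrak F^0(E_\xi(X^h-X^0))\|\le C\|\Delta_1+\Delta_2\|_{(0)}\le C(\varrho+h_*)\bigl(|\lambda|\Phi+\Gamma[f_\xi]\bigr).
\]
By \eqref{Phi} and \eqref{Gamma}, both right-hand sides have norm at most $C(\varrho+\varrho_1)[f_\xi]$ in $L^2_\beta$. Summing squares over $\xi$ completes the proof.\qed

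\section{Optimality and further discussion}\label{s:opt}

\subsection{Lower bounds}

We use three examples, all with closed faces, $\kappa=1$ and $[f]\le C$. Let $Q\subset(0,1)^2$ be the centred disc of area $\frac12$, and assume $1/\delta\in4\mathbb N$.

\emph{Example A.} The core $I_2=(-\frac14,\frac14)$ has vertical pores $Y_f=Q\times(0,1)$. The two outer layers have no fluid, and there $\A$ is the identity. Put
\[
G=e_1\otimes e_1+(e_1-e_3)\odot e_3,\qquad H=\operatorname{diag}(1,1,-1).
\]
Since $G:H=2$, the tensor $\A=\frac12H\otimes H+\mathrm{Id}-|G|^{-2}G\otimes G$ is positive definite and maps $G$ to $H$. We use it in the core. The load is $f=24\pi x_3^2\,t\sin(2\pi x_1)e_1$, and $\eta$ is arbitrary.

\emph{Example B.} The plate is the same, and $\eta$ is arbitrary. The load is $f=t\chi_{I_2}\psi(y)$, where $\psi=\partial_{y_3}^2(\partial_{y_2}\zeta,-\partial_{y_1}\zeta,0)$ with $0\neq\zeta\in C_c^\infty(Y_f)$.

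\emph{Example C.} There is one layer, with horizontal pores $Y_f=(0,1)\times Q$ and $\A=\mathrm{Id}$. The load is $f=\Lambda^{-2}\sin(\Lambda t)\cos(2\pi x_1)e_3$, where $\Lambda=\Lambda_0/\sqrt\mu$ and $\eta=c_*\Lambda^{-2}$. The constants $\Lambda_0$ and $c_*$ are chosen below.

\begin{theorem}\label{t:opt}
There is $c>0$ such that the following holds for the Biot plate whenever $\varrho_1\le c$ and $h/\eps\in4\mathbb N$.
\begin{enumerate}
\item If $\mu=\eps^2/h^2$, then Example A has $\E_0\ge c(h+\eps/h)$ and $\E_1\ge c(h+\sqrt{\eps/h})$ for every $\eta\in[0,1]$.
\item For general $\mu$, one of the three examples has $\E_0\ge c\varrho_0$, and one of the first two has $\E_1\ge c\varrho_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{apriori}, $\sqrt\eta\,\partial_{tt}u^h$ is bounded in $L^2((0,T)\times\Omega)$ in all three examples.

\emph{Step 1. The plate solution in Example A.} In the core, \eqref{cell} with $E=e_1\otimes e_1$ and $p=-1$ is solved by $W=0$, $g=e_1-e_3$. Indeed, the stress $\operatorname{diag}(1,1,\chi_f-\chi_s)$ is divergence free and its third column has zero mean. As $\tr G=0$, we have $\B:E+M_0p=0$. Put $\varphi=t\cos2\pi x_1$. It follows that \eqref{biot} is solved by
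\[
\fa=\frac{t\sin2\pi x_1}{2\pi}\,e_1,\qquad\fb=0,\qquad j=0,\qquad p=-\varphi\chi_{I_2},
\]
with
\[
S^0=\varphi\bigl(e_1\otimes e_1+\chi_{I_2}(e_1-e_3)\odot e_3\bigr),\qquad\Sigma^0=\varphi\operatorname{diag}\bigl(1,\chi_{I_2},\chi_{I_2}(\chi_f-\chi_s)\bigr).
\]
Here $\E_f$ is the norm of $\sqrt\mu\,\partial_tS^h$ in the fluid, and $\|\sigma^h-\Sigma^0\|_{L^2((0,T)\times\Omega)}\le C\E_1$.

\emph{Step 2. The energy error in Example A.} Test \eqref{micro} with $v=h(12x_3^2-1)\sin(2\pi x_1)e_1$. We have $\int\Sigma^0:S(v)=0$ and $\|S(v)\|\le C/h$, and the load term is a positive multiple of $t$. Hence $c\le C\E_1/h+Ch$, so $\E_1\ge ch$.

Next take a smooth horizontally periodic field $\psi(y)=(0,\partial_{y_3}\zeta,-\partial_{y_2}\zeta)$ supported in the two rows adjacent to $x_3=\frac14$, with $\int_Q\psi_3=1$ on that plane. Put $v=h^2\delta\cos(2\pi x_1)\psi(y)$. Then $\tr S(v)=0$, $\|S(v)\|\le C\sqrt\delta$ and $f\cdot\pi_{1/h}v=0$. Integration in $x_3$ gives
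\[
\int\chi_s\A S^0:S(v)=\int\Sigma^0:S(v)=t\delta .
\]
So \eqref{micro} yields $c\delta\le C\sqrt\delta\,(\E_s+\sqrt\mu\,\E_f)+Ch^2\delta$, that is,
\begin{equation}\label{lowdelta}
\E_s+\sqrt\mu\,\E_f\ge c\sqrt\delta .
\end{equation}
Finally, integration by parts in $x_1$ shows that $|\int(S^h-S^0)_{11}\cos2\pi x_1|\le C\E_0$. Therefore $\int\chi_fS^h_{11}\cos2\pi x_1$ differs from $\int\chi_f\varphi\cos2\pi x_1=t/8$ by at most $C(\E_0+\E_s)\le C\varrho_1$ in $L^2(0,T)$. Since $S^h(0)=0$, it follows that $\E_f\ge c\sqrt\mu$. Altogether $\E_1\ge c(h+\sqrt\delta+\sqrt\mu)$.

\emph{Step 3. The displacement error in Example A.} Put $\phi(x_3)=\int_0^{x_3}\chi_{I_2}$ and
\[
u^a=h\fa_1e_1+h^2\varphi\phi\,(e_1-e_3),\qquad\text{so that}\qquad S(u^a)=S^0+O(h).
\]
The difference $u^h-u^a$ lies in the fibres $\pm(2\pi,0)$. By Theorem \ref{t:main}, $|S(u^h-u^a)|_\mu$ is at most $C\varrho_1$ in $L^2(0,T)$. By Lemma \ref{l:korn}, $h^{-1}(u_1^h-u_1^a)$ is then within $Ch_*\varrho_1$ of a function affine in $x_3$. Since $\phi$ is not affine,
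\begin{equation}\label{lowh}
h\le C(\E_0+h_*\varrho_1).
\end{equation}
Now test \eqref{micro} with $u^h-2u^a$, and add the identity $\int\chi_s\A S^0:S^0=t^2/2=\int f_1\fa_1$. This gives
\begin{multline*}
\int\chi_s\A(S^h-S^0):(S^h-S^0)+2\mu\int\chi_f\partial_tS^h:(S^h-2S^0)\\
=\int f\cdot(\pi_{1/h}u^h-\fa_1e_1)-\eta\int\partial_{tt}u^h\cdot(u^h-2u^a)+O\bigl(h+h\|\sigma^h\|\bigr).
\end{multline*}
Integrate over $(0,T)$. We have $\|u^h\|+\|u^a\|\le C(h+\E_0)$, and $\partial_tS^h:S^h$ has a nonnegative time integral. Thus $\E_s^2\le C(\E_0+h+\sqrt\mu\,\E_f)$. With \eqref{lowdelta}, \eqref{lowh} and $\E_f\le C\varrho_1$ we conclude that
\begin{equation}\label{lowA}
h+\delta\le C\E_0+C(h_*+\sqrt\mu)\varrho_1 .
\end{equation}
If $\mu=\delta^2$, then $h_*+\sqrt\mu=2h+\delta$, and the last term is absorbed. This proves the first claim.

\emph{Step 4. Example B.} Here $\int_If\,dx_3=\int_Ix_3f\,dx_3=0$, so the plate solution is zero. The field $v=h\chi_{I_2}\psi(y)$ is supported in the fluid, and $S(v)=\eps^{-1}\chi_{I_2}e_y(\psi)$ is trace free. Testing with it gives $c\le C\sqrt\mu\,\E_f/\eps+Ch$, so $\E_f\ge c\eps/\sqrt\mu$. Testing with $\partial_tu^h$ and integrating the load term by parts in time gives $\E_f^2\le C\E_0$. Hence $\E_0\ge c\eps^2/\mu$.

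\emph{Step 5. Example C.} The layer is impermeable, so \eqref{biot} is an elastic plate with the constant tensor $\C+M_0^{-1}\B\otimes\B$. Its solution is $\fa=0$, $\fb=b(t)\cos2\pi x_1$, where $\eta\ddot b+c_*b=\Lambda^{-2}\sin\Lambda t$. This equation defines $c_*>0$. By our choice of $\eta$,
\[
b=\frac{\sin\Lambda t-\Lambda t\cos\Lambda t}{2c_*\Lambda^2},\qquad\Bigl|\int_0^Tb\cos\Lambda t\,dt\Bigr|\ge\frac c\Lambda\quad\text{for large }\Lambda .
\]
Since $\chi_f$ does not depend on $x_1$,
\[
b^h(t):=\int\chi_f\,x_3\sin(2\pi x_1)\,h^{-1}u_1^h=\frac1{2\pi}\int\chi_f\,x_3\cos(2\pi x_1)\,S_{11}^h .
\]
The same moment of $\K(\fa,\fb)$ equals $\pi b\int\chi_fx_3^2$, and $\int\chi_fx_3^2\ge c$. As $\|\partial_tf\|\le1/\Lambda$, Lemma \ref{l:evo} gives $\sqrt\mu\,\|\dot b^h\|_{L^2(0,T)}\le C/\Lambda$. Integrating by parts, we get $|\int_0^Tb^h\cos\Lambda t\,dt|\le C/(\Lambda_0\Lambda)$. For a large fixed $\Lambda_0$ we have $\eta\le1$ and $\E_0\ge c/\Lambda\ge c\sqrt\mu$.

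\emph{Step 6. Conclusion.} Steps 2 and 4 prove the claim on $\E_1$. Let $\E_*$ be the largest of the three values of $\E_0$. By Steps 4 and 5, \eqref{lowA} and $\varrho_1^2\le4\varrho_0$,
\[
\varrho_0\le C\E_*+C\varrho_0\varrho_1+C\frac\eps{\sqrt\mu}\varrho_1\le C\E_*+C\varrho_0\varrho_1+C\sqrt{\E_*\varrho_0}\,.
\]
For small $\varrho_1$ this gives $\E_*\ge c\varrho_0$.
\end{proof}

\subsection{Further discussion}

\begin{remark}[Regularity in time]\label{r:time}
Two time derivatives of the load are necessary. Take a plate without fluid, with $\A=\mathrm{Id}$, $\kappa=\eta=1$ and $\eps=\mu=h^2$, and let $f=\sin(2\pi t/h)\sin(2\pi x_1)e_1$. Then $u^h=ha(t)\sin(2\pi x_1)e_1$, where $h^2\ddot a+4\pi^2a=\sin(2\pi t/h)$. By resonance $a$ is of order $1/h$, while the plate solution is bounded. The norm of $f$ in $H^r(0,T;L^2)$ is of order $h^{-r}$. So the rate $h$ fails for every $r<2$, and for $r=1$ the error does not tend to zero in operator norm.

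Rougher loads still give convergence. For $f(0)=0$, Lemma \ref{l:evo} bounds both displacements by $C\|\partial_tf\|_{L^1(0,T;L^2)}$. Mollifying $f$ in time at a scale $r\le1$, with a kernel supported in $(0,r)$, we get
\[
\E_0\le C\frac{\varrho_0}{r}\|\partial_tf\|_{L^1(0,T;L^2)}+C\sup_{0<r'<r}\|\partial_tf-\partial_tf(\cdot-r')\|_{L^1(0,T;L^2)} .
\]
\end{remark}

\begin{remark}[Scope]
The model \eqref{biot} uses the actual positions $d_i$ of the interfaces, whereas \cite{BHVZ} passes to their limits. The Bloch decomposition relies on the periodic lateral boundary condition, and we make no claim about clamped plates. We also do not treat a nonzero pressure prescribed on the faces. Finally, we do not identify the limit for $\mu\sim\eps^2$. This is the viscosity of \cite{G}, and horizontal Darcy flow is to be expected there.
\end{remark}

\appendix
\section{The extension operator}

Operators of the following kind are standard \cite{OSY}. We give the proof because of the interfaces and the open faces.

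\begin{lemma}\label{l:ext}
There is a linear map $u\mapsto\hat u$, defined on fields that are $H^1$ on bounded subsets of $\R^2\times I$, with the following properties. It commutes with horizontal translations by whole cells, it preserves rigid motions in the variable $z$, and $\hat u=u$ on the solid. The $L^2$ norm of $e_z(\hat u)$ over a cell is at most $C$ times the $L^2$ norm of $e_z(u)$ over the solid within two cells of it. Moreover, on each cell,
\[
\|u-\hat u\|_{L^2}\le C\delta\|e_z(u-\hat u)\|_{L^2} .
\]
\end{lemma}

\begin{proof}
We work in the variable $y$. For a cell $k$ with solid part $Y_{s,k}$, let $r_k$ be the $L^2(Y_{s,k})$ projection of $u$ onto the rigid motions. Korn's inequality bounds $\|u-r_k\|_{H^1(Y_{s,k})}$ by $C\|e_y(u)\|_{L^2(Y_{s,k})}$. If $k$ and $k'$ share a face, we compare traces on the common set from Assumption \ref{a:geo}. A rigid motion is determined by its values on a planar set of positive area, so $r_k-r_{k'}$ is bounded on these cells by $C\|e_y(u)\|_{L^2(Y_{s,k}\cup Y_{s,k'})}$. Cells that merely touch are joined by a chain of at most three such steps.

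Let $(\phi_k)$ be a smooth partition of unity, invariant under horizontal translations, with $\phi_k$ supported within distance $\frac14$ of the cell $k$. The solid is Lipschitz, so $H^1$ functions on it with such support have bounded linear extensions $\mathrm{Ext}_k$ supported within distance $\frac12$ of the cell. Only finitely many local configurations occur, and we fix one extension for each. Put
\[
\hat u=\sum_k\phi_kr_k+\sum_k\mathrm{Ext}_k\bigl(\phi_k(u-r_k)\bigr).
\]
On a cell $k_0$, the first sum has the same symmetric gradient as $\sum_k\phi_k(r_k-r_{k_0})$. This gives the bound on $e_z(\hat u)$, and the other properties are immediate. The last inequality is Korn's inequality on a cube for fields that vanish on $Y_s$.
\end{proof}

\section{An abstract evolution equation}

\begin{lemma}\label{l:evo}
Let $\mathsf m,\mathsf d,\mathsf k$ be bounded nonnegative Hermitian forms on a Hilbert space $\mathcal H$ whose scalar product is $\mathsf k+\mathsf d$. Let $\ell:\R\to\mathcal H'$ vanish for $t<0$, and let its derivative be a measure with $\Lambda_\ell=\int e^{-t}\,d\|\dot\ell\|<\infty$. Then the equation
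\[
\mathsf m\ddot x+\mathsf d\dot x+\mathsf kx=\ell
\]
has a unique distributional solution with $e^{-t}x\in L^2(\R;\mathcal H)$, and it vanishes for $t<0$. Put $\N_\lambda(x)^2=\mathsf k(x)+|\lambda|^2(\mathsf m+\mathsf d)(x)$. Then, with an absolute constant $C$,
\[
\operatorname*{ess\,sup}_te^{-2t}\|x(t)\|_{\mathcal H}^2+\int_\R\N_\lambda(\tilde x(\lambda))^2\,d\beta\le C\Lambda_\ell^2 .
\]
\end{lemma}

\begin{proof}
For $\re\lambda\ge1$ we have $\re\bar\lambda(\lambda^2\mathsf m+\lambda\mathsf d+\mathsf k)\ge\mathsf k+\mathsf d$. So the transformed equation has a unique solution, and $\|\tilde x\|\le|\lambda|\,\|\tilde\ell\|$. This gives uniqueness.

Mollifying with a kernel supported in $t>0$, we may assume that $\ell$ is smooth and that all its derivatives are integrable with weight $e^{-t}$. By the Paley--Wiener theorem, $x$ is then smooth and vanishes for $t<0$. Test with $e^{-2t}\dot x$ and integrate the load term by parts:
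\[
\tfrac12e^{-2t}\bigl(\mathsf m(\dot x)+\mathsf k(x)\bigr)(t)+\int_0^te^{-2r}\bigl(\mathsf m(\dot x)+\mathsf d(\dot x)+\mathsf k(x)\bigr)\,dr\le C\Lambda_\ell\sup_{r\le t}e^{-r}\|x(r)\|_{\mathcal H} .
\]
By the Cauchy--Schwarz inequality, $e^{-2t}\mathsf d(x(t))\le\int_0^te^{-2r}\mathsf d(\dot x)\,dr$. The supremum can therefore be absorbed, and Plancherel's theorem gives the estimate. It passes to the limit when the mollification is removed.
\end{proof}

\end{document}
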